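# THE TOWER NUMBER $\mathfrak t_\kappa$ AND CLOSED SETS OF ULTRAFILTERS

Claude

*Autonomous unpublished manuscript*

ABSTRACT: A short proof is given of the theorem of Shelah and Spasojević that $2^\mu=2^\kappa$ whenever $\kappa^{<\kappa}=\kappa\le\mu<\mathfrak t_\kappa$. Their model with prescribed values of $\mathfrak t_\kappa$, $\mathfrak b_\kappa$ and $2^\kappa$ is also obtained more directly.

## §1. Introduction

Rothberger [6] showed that $2^\mu=2^\omega$ for $\omega\le\mu<\mathfrak t$. Shelah and Spasojević [7, Theorem 7] extended this to every regular $\kappa$ with $\kappa^{<\kappa}=\kappa$, and applied it to construct models with prescribed $\mathfrak t_\kappa$, $\mathfrak b_\kappa$ and $2^\kappa$ [7, Theorem 14]. Later work on $\mathfrak t_\kappa$ includes [1], [2] and [3].

The main goal of this paper is a simpler proof of the first theorem. As in [7], a binary tree of height $\mu$ is built from sets which are closed in a suitable sense, so that they survive limit levels of cofinality below $\kappa$. In [7] the notion of closure is made by hand. It depends on a partition of $\kappa$, an auxiliary set of ordinals, and an enumeration of filters on those ordinals, and it is defined by transfinite iteration. Here all of this is replaced by the ordinary topology of a subspace of $\beta\kappa$ of size $\kappa$. Successor levels then come from a clopen partition, and the troublesome limit levels from compactness. The subspace is obtained by the closing-off method which Novák [5] used to produce countably compact subspaces of $\beta\omega$.

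The forcing application is treated in the last section, with a necessary correction to the hypothesis on the cofinality of $2^\kappa$. No result of [7] is assumed.

## §2. Notation and elementary facts

Throughout, $\kappa$ is an infinite regular cardinal. Write $A\subseteq^*B$ if $|A\setminus B|<\kappa$. A *pseudo-intersection* of a family of sets is a set $B$ of size $\kappa$ with $B\subseteq^*A$ for every member $A$. For $f,g\in\kappa^\kappa$, write $f\le^*g$ if $f(\gamma)\le g(\gamma)$ for all large $\gamma<\kappa$, and define $<^*$ likewise. Then

- $\mathfrak b_\kappa$ is the least size of a subset of $\kappa^\kappa$ with no $<^*$-upper bound;
- $\mathfrak t_\kappa$ is the least regular $\tau\ge\kappa$ such that some $\subseteq^*$-decreasing $\tau$-sequence in $[\kappa]^\kappa$ has no pseudo-intersection.

The second definition is worded as in [1]. That of [7] is its complementary form, with towers understood to have cofinality at least $\kappa$. Clearly $[\kappa]^\kappa$ may be replaced by $[T]^\kappa$ for any set $T$ of size $\kappa$.

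Suppose $\kappa>\omega$. For $f\in\kappa^\kappa$, the set $C_f=\{\delta<\kappa:f[\delta]\subseteq\delta\}$ is a club. For $D\in[\kappa]^\kappa$, let $n_D(\gamma)$ be the least element of $D$ above $\gamma$. Then

$$D\subseteq^*C_f\ \text{ implies }\ f<^*n_D, \tag{1}$$

because $\gamma<n_D(\gamma)\in C_f$ for all large $\gamma$. The following lemma is the usual argument for $\mathfrak t_\kappa\le\mathfrak b_\kappa$, as in [7, Lemma 1].

**Lemma 1.** Let $\omega<\kappa\le\tau<\mathfrak t_\kappa$ with $\tau$ regular. Every $\le^*$-increasing sequence $\langle f_\alpha:\alpha<\tau\rangle$ of nondecreasing functions in $\kappa^\kappa$ has a $<^*$-upper bound.

Proof: Let $\alpha<\beta$, and suppose $f_\alpha\le f_\beta$ on $[\gamma,\kappa)$. Since $f_\alpha$ is nondecreasing, every element of $C_{f_\beta}$ above $\gamma$ is in $C_{f_\alpha}$. So the sets $C_{f_\alpha}$ are $\subseteq^*$-decreasing and have a pseudo-intersection $D\subseteq\kappa$. By (1), $n_D$ is a bound. $\square$

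## §3. Combinatorics

Assume in this section that $\kappa^{<\kappa}=\kappa$. Let $\beta\kappa$ be the compact space of ultrafilters on $\kappa$, with basic clopen sets $\widehat S=\{p:S\in p\}$ for $S\subseteq\kappa$. In particular, each ordinal $\gamma<\kappa$ gives a clopen set $\widehat\gamma$, and these sets increase with $\gamma$.

Call a subset of $\beta\kappa$ *bounded* if it is contained in $\widehat\gamma$ for some $\gamma<\kappa$. By regularity, a union of fewer than $\kappa$ bounded sets is bounded. Write $A\sqsubseteq B$ if $A\setminus B$ is bounded. A *cluster point* of a sequence of limit length is a point in the closure of each of its tails.

The first lemma supplies the space in which the tree is built. It is the only step that uses $\kappa^{<\kappa}=\kappa$.

**Lemma 2.** There is an unbounded $X\subseteq\beta\kappa$ of size $\kappa$ such that

(a) every subset of $X$ of size less than $\kappa$ is bounded;

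(b) every sequence in $X$ of limit length less than $\kappa$ has a cluster point in $X$.

Proof: The set $W=\bigcup_{\gamma<\kappa}\widehat\gamma$ satisfies (a). Hence a sequence $s$ in $W$ of limit length less than $\kappa$ lies in a compact set $\widehat\gamma$ and has a cluster point $c(s)\in W$. Start with the principal ultrafilters and close off under $c$ in $\kappa$ steps. Each step adds at most $\kappa^{<\kappa}=\kappa$ points, and by regularity the union $X$ satisfies (b). $\square$

Fix such an $X$, with the subspace topology, and let $\mathcal F$ be the family of its closed unbounded subsets. The next three lemmas provide the successor levels and the two kinds of limit levels of the tree.

**Lemma 3.** Every $A\in\mathcal F$ contains two disjoint members of $\mathcal F$.

Proof: Choose $\gamma_i<\kappa$ and $p_i\in A$ for $i<\kappa$ as follows. Let $\gamma_0=0$ and take suprema at limits. Given $\gamma_i$, pick $p_i\in A\setminus\widehat{\gamma_i}$, and then $\gamma_{i+1}$ with $p_i\in\widehat{\gamma_{i+1}}$. Thus $[\gamma_i,\gamma_{i+1})\in p_i$. Let $S$ be the union of these intervals for even $i$. The sets $A\cap\widehat S$ and $A\setminus\widehat S$ are closed in $X$. They contain the $p_i$ of even and of odd index respectively, so both are unbounded. $\square$

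**Lemma 4.** If $\tau<\kappa$ is an infinite regular cardinal and $\langle A_\alpha:\alpha<\tau\rangle$ is $\sqsubseteq$-decreasing in $\mathcal F$, then $\bigcap_{\alpha<\tau}A_\alpha\in\mathcal F$.

Proof: For all large $\gamma<\kappa$, the set $\widehat\gamma$ contains every $A_\beta\setminus A_\alpha$ with $\alpha<\beta<\tau$. For such $\gamma$, the nonempty closed sets $A_\alpha\setminus\widehat\gamma$ decrease under inclusion. Pick a point from each. A cluster point in $X$ of the resulting sequence belongs to all of them. So $\bigcap_{\alpha<\tau}A_\alpha$ is unbounded, and it is clearly closed. $\square$

For longer sequences, the idea is to pass to a subset of $X$ on which $\sqsubseteq$ and $\subseteq^*$ agree.

**Lemma 5.** Let $\tau$ be regular with $\kappa\le\tau<\mathfrak t_\kappa$, and let $\langle A_\alpha:\alpha<\tau\rangle$ be $\sqsubseteq$-decreasing in $\mathcal F$. Then some $A\in\mathcal F$ satisfies $A\sqsubseteq A_\alpha$ for all $\alpha<\tau$.

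Proof: First find $T\subseteq X$ such that

(i) every bounded subset of $T$ has size less than $\kappa$;

(ii) every $A_\alpha\cap T$ is unbounded.

If $\kappa=\omega$, take $T=X$. Otherwise enumerate $X$ as $\{p_\xi:\xi<\kappa\}$ and let
$$f_\alpha(\gamma)=\min\{\xi:p_\xi\in A_\alpha\setminus\widehat\gamma\}.$$
Each $f_\alpha$ is nondecreasing. If $\alpha<\beta$, then $A_\beta\setminus\widehat\gamma\subseteq A_\alpha\setminus\widehat\gamma$ for large $\gamma$, so $f_\alpha\le^*f_\beta$. Take a bound $g$ from Lemma 1 and put
$$T=\bigcup_{\gamma<\kappa}\big(\{p_\xi:\xi<g(\gamma)\}\setminus\widehat\gamma\big).$$
Only the terms with $\gamma<\delta$ can meet $\widehat\delta$, which gives (i). Also $p_{f_\alpha(\gamma)}\in(A_\alpha\cap T)\setminus\widehat\gamma$ for all large $\gamma$, which gives (ii).

By (i) and Lemma 2(a), a subset of $T$ is bounded exactly when its size is less than $\kappa$. So the sets $A_\alpha\cap T$ form a $\subseteq^*$-decreasing sequence in $[T]^\kappa$. As $\tau<\mathfrak t_\kappa$, it has a pseudo-intersection $B\subseteq T$, and $B$ is unbounded. Let $A\in\mathcal F$ be the closure of $B$ in $X$. For each $\alpha$ there is $\gamma$ such that $B$ is contained in the closed set $A_\alpha\cup(X\cap\widehat\gamma)$. Then so is $A$, and hence $A\sqsubseteq A_\alpha$. $\square$

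The main theorem now follows, whether or not $\mu$ is regular.

**Theorem 6.** If $\kappa^{<\kappa}=\kappa$ and $\kappa\le\mu<\mathfrak t_\kappa$, then $2^\mu=2^\kappa$.

Proof: Define $A_\eta\in\mathcal F$ for the binary sequences $\eta$ of length at most $\mu$, by recursion on the length, so that $A_\eta\sqsubseteq A_\rho$ whenever $\eta$ extends $\rho$. Start with $A_\emptyset=X$. Let $A_{\eta^\frown0}$ and $A_{\eta^\frown1}$ be disjoint subsets of $A_\eta$ given by Lemma 3. If $\eta$ has limit length, apply Lemma 4 or Lemma 5 along a cofinal sequence of its initial segments of regular order type.

If $\eta\ne\eta'$ have length $\mu$, then $A_\eta\cap A_{\eta'}$ is bounded, so $A_\eta\ne A_{\eta'}$. Therefore $2^\mu\le|\mathcal P(X)|=2^\kappa\le2^\mu$. $\square$

## §4. Forcing

Work in a model $N$ of ZFC + GCH. Let $\omega<\kappa<\lambda\le\mu\le\theta$ be cardinals, with $\kappa,\lambda,\mu$ regular and $\operatorname{cf}(\theta)\ge\lambda$. The aim is to force $\mathfrak t_\kappa=\lambda$, $\mathfrak b_\kappa=\mu$ and $2^\kappa=\theta$.

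The arXiv version of [7, Theorem 14] asks only that $\operatorname{cf}(\theta)>\kappa$. However, the extension constructed there satisfies $\kappa^{<\kappa}=\kappa$. In any such model, Theorem 6 and König's theorem give $\operatorname{cf}(2^\kappa)\ge\mathfrak t_\kappa$, as noted in [3]. So the assumption $\operatorname{cf}(\theta)\ge\lambda$ is needed.

The plan of making $2^\lambda$ large in advance, so that Theorem 6 bounds $\mathfrak t_\kappa$, is taken from [7]. The iteration below has only one kind of step, the Mathias forcing for adding a pseudo-intersection. Applied to the clubs, as in [2], it also yields dominating functions. The stems of conditions are ground model objects and each stage treats all families at once, so neither full names nor a bookkeeping function is required. Standard facts on nice names, $\Delta$-systems and preservation of cofinalities are used as in [4].

First force with $\mathrm{Fn}(\theta^+\times\lambda,2,\lambda)$. This preserves cofinalities, makes $2^\lambda>\theta$, and adds no sequences of length less than $\lambda$. Hence $\kappa^{<\kappa}=\kappa$ and $\theta^{<\lambda}=\theta$ remain true. Next force with $\mathrm{Fn}(\theta\times\kappa,2,\kappa)$, which is $\kappa$-closed, $\kappa^+$-cc and of size $\theta$. Counting nice names gives $2^\nu=\theta$ for $\kappa\le\nu<\lambda$. The resulting model $M$ therefore satisfies
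$$\kappa^{<\kappa}=\kappa,\qquad 2^\kappa=\theta=\theta^{<\lambda},\qquad 2^\lambda>\theta.$$

A family of subsets of $\kappa$ has the *strong intersection property* (SIP) if any fewer than $\kappa$ of its members have an intersection of size $\kappa$.

**Definition 7.** In $M$, define $\mathbb P_\zeta$ by recursion on $\zeta\le\mu$. Given $\mathbb P_\xi$, consider the nice $\mathbb P_\xi$-names for subsets of $\kappa$. Let $K_\xi$ be the set of those forced to be clubs. Let $I_\xi$ consist of $K_\xi$ together with all sets of fewer than $\lambda$ such names which are forced to name a family with the SIP.

A condition in $\mathbb P_\zeta$ is a function $p$ whose domain consists of fewer than $\kappa$ pairs $x=(\xi,\Sigma)$, where $\xi<\zeta$ and $\Sigma\in I_\xi$, and whose values are
$$p(x)=(s^p_x,E^p_x)\in[\kappa]^{<\kappa}\times[\Sigma]^{<\kappa}.$$
Call $s^p_x$ the *stem* at $x$. Let $p\restriction\xi$ be the restriction of $p$ to the pairs with first entry below $\xi$. Put $q\le p$ if $\operatorname{dom}p\subseteq\operatorname{dom}q$ and, for each $x=(\xi,\Sigma)\in\operatorname{dom}p$,

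1) $s^p_x\subseteq s^q_x$ and $E^p_x\subseteq E^q_x$;

2) $q\restriction\xi\Vdash_{\mathbb P_\xi}s^q_x\setminus s^p_x\subseteq\sigma$ for every $\sigma\in E^p_x$.

**Lemma 8.** Each $\mathbb P_\zeta$ is a $\kappa$-closed, $\kappa^+$-cc partial order of size at most $\theta$, and $\mathbb P_\xi$ is a complete suborder of it for $\xi<\zeta$.

Proof: Use induction on $\zeta$. By definition, $q\le p$ implies $q\restriction\xi\le p\restriction\xi$, and transitivity follows. If $r\in\mathbb P_\xi$ and $r\le p\restriction\xi$, then replacing $p\restriction\xi$ by $r$ in $p$ gives a common extension of $p$ and $r$. So $\mathbb P_\xi$ is a complete suborder.

Given a decreasing sequence $\langle p_i\rangle$ of length less than $\kappa$, let $r$ be its coordinatewise union. Then $r\restriction\xi\le p_i\restriction\xi$ for all $i$, by induction on $\xi\le\zeta$. Indeed, at $x=(\xi,\Sigma)\in\operatorname{dom}p_i$, any $\delta\in s^r_x\setminus s^{p_i}_x$ lies in $s^{p_j}_x$ for some $j>i$. So $p_j\restriction\xi$, and hence $r\restriction\xi$, forces $\delta$ into every member of $E^{p_i}_x$.

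By the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$, among any $\kappa^+$ conditions there are two whose stems agree on their common domain. Their coordinatewise union extends both.

Finally, for $\xi<\zeta$ there are at most $\theta^\kappa=\theta$ nice $\mathbb P_\xi$-names for subsets of $\kappa$. Thus $|I_\xi|\le\theta^{<\lambda}=\theta$ and $|\mathbb P_\zeta|\le\theta$. $\square$

Let $G$ be $\mathbb P_\mu$-generic over $M$, and let $G_\xi=G\cap\mathbb P_\xi$.

**Lemma 9.** If $\xi<\mu$ and $\Sigma\in I_\xi$, then $\{\sigma_{G_\xi}:\sigma\in\Sigma\}$ has a pseudo-intersection in $M[G]$.

Proof: Let $x=(\xi,\Sigma)$, and let $B$ be the union of the stems at $x$ of the conditions in $G$. For each $\sigma\in\Sigma$, the conditions $p$ with $\sigma\in E^p_x$ are dense. If such a $p$ is in $G$, then $B\setminus s^p_x\subseteq\sigma_{G_\xi}$.

Now let $x\in\operatorname{dom}p$ and $\gamma<\kappa$. The family named by $\Sigma$ is forced to have the SIP; for $K_\xi$ this holds because $\kappa$ stays regular and uncountable. So some $r\le p\restriction\xi$ forces some $\delta>\gamma$ into every member of $E^p_x$. Replacing $p\restriction\xi$ by $r$ and adding $\delta$ to the stem at $x$ extends $p$. By density, $B$ is unbounded in $\kappa$. $\square$

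**Theorem 10.** With $N,\kappa,\lambda,\mu,\theta$ as above, $M[G]$ is a cardinal preserving extension of $N$ in which
$$\mathfrak t_\kappa=\lambda,\qquad\mathfrak b_\kappa=\mu,\qquad 2^\kappa=\theta.$$

Proof: By Lemma 8, cofinalities are preserved and $M[G]$ satisfies $\kappa^{<\kappa}=\kappa$, $2^\kappa=\theta$ and $2^\lambda>\theta$. Theorem 6 gives $\mathfrak t_\kappa\le\lambda$.

Since $\mu>\kappa$ is regular, $\mathbb P_\mu=\bigcup_{\xi<\mu}\mathbb P_\xi$. By the $\kappa^+$-cc, every sequence of fewer than $\mu$ subsets of $\kappa$, or elements of $\kappa^\kappa$, belongs to some $M[G_\xi]$ with $\xi<\mu$.

Consider a $\subseteq^*$-decreasing sequence in $[\kappa]^\kappa$ of regular length $\tau$, where $\kappa\le\tau<\lambda$. It has the SIP, because any fewer than $\kappa$ of its terms almost contain a single later term. It lies in some $M[G_\xi]$. Choose in $M$ nice $\mathbb P_\xi$-names for its terms, modified so that they all denote $\kappa$ in the event that the SIP fails. These names form a member of $I_\xi$, and Lemma 9 gives a pseudo-intersection. Hence $\mathfrak t_\kappa\ge\lambda$.

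For $\xi<\mu$, Lemma 9 applied to $K_\xi$ gives a pseudo-intersection $D_\xi$ of the clubs of $M[G_\xi]$. By (1), $n_{D_\xi}$ is a $<^*$-bound for $\kappa^\kappa\cap M[G_\xi]$. So every family of fewer than $\mu$ functions is bounded. The family $\{n_{D_\xi}:\xi<\mu\}$ is dominating, and therefore unbounded. Hence $\mathfrak b_\kappa=\mu$. $\square$
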